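\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools,enumerate}
\usepackage[centering,width=6in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\SL}{\mathrm{SL}(d,\mathbb R)}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{question}{Question}[section]

\title{Common tiling functions of asymptotically minimal diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lai recently found $N$ lattices of volume $1$ in $\R^d$, with pairwise trivial intersections, that have a common tiling function of support diameter $O(N^{1/d})$. Their covering radii grow like $N^{1/d}$, whereas Kolountzakis and Papageorgiou had posed the problem for lattices of bounded covering radius. We treat such lattices and find the sharp constant. Under an explicit condition, satisfied by almost every family of lattices and by almost every family of rotations of $\Z^d$, the least diameter equals that of a ball of volume $N$, up to an error of twice the largest covering radius. For every $\varepsilon>0$ we also construct families with covering radii bounded independently of $N$ for which a nonnegative function comes within a factor $1+\varepsilon$ of this value.
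\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Steinhaus tiling problem}
Steinhaus asked whether some plane set is a fundamental domain for all rotations of $\Z^2$ at once. Such a set exists if measurability is not required, by a theorem of Jackson and Mauldin \cite{JM}. A measurable one cannot be bounded \cite{Beck,Croft}, and the analogous measurable sets do not exist in dimensions $d\ge3$ \cite{KW}. For common fundamental domains of finitely many lattices, see \cite{GK,HW,K97} and the survey \cite{K22}. Here we consider finitely many lattices, allow the tile to be a function, and ask how small its support can be.

\subsection{Lattices and tiling}
Let $d\ge2$. A lattice is a set $\Lambda=A\Z^d$ with $A$ invertible. Its volume is $\vol\Lambda=|\det A|$, its dual is $\Lambda^*=A^{-T}\Z^d$, and its covering radius is $\max_x\dist(x,\Lambda)$. We write $B_r$ for the closed ball of radius $r$ about the origin, and put
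\[
\omega_d=|B_1|,\qquad r_N=(N/\omega_d)^{1/d},
\]
so that $|B_{r_N}|=N$. Let $e(t)=e^{2\pi it}$ and $\widehat f(\xi)=\int f(x)e(-\langle x,\xi\rangle)\,dx$.

A function $f\in L^1(\R^d)$ \emph{tiles} with $\Lambda$ if $\sum_{\lambda\in\Lambda}f(x-\lambda)$ is almost everywhere constant. Comparing Fourier coefficients shows that this is equivalent to
\begin{equation}\label{criterion}
\widehat f=0\quad\text{on }\Lambda^*\setminus\{0\}.
\end{equation}
A \emph{common tiling function} for $\Lambda_1,\ldots,\Lambda_N$ is a real function $f$ with $\int f\ne0$ that tiles with each of them.

\subsection{Common tiling functions for finitely many lattices}
Suppose that $\Lambda_1,\ldots,\Lambda_N$ have volume $1$ and pairwise trivial intersections. Kolountzakis and Wolff \cite{KW} proved that a common tiling function has support diameter at least $c_dN^{1/d}$. If the lattices are \emph{round}, meaning that their covering radii are bounded independently of $N$, then convolving the indicator functions of their Voronoi cells gives diameter $O(N)$. The main example of a round family is a family of rotations of $\Z^d$. Kolountzakis and Papageorgiou \cite{KP} showed that linear growth is unavoidable for certain round families of diagonal lattices. Their Question~1 has two parts, which we paraphrase.

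\begin{question}\label{question}
For round lattices, can one close the gap between $N^{1/d}$ and $N$? Is there any family of volume $1$ with pairwise trivial intersections that admits diameter $o(N)$?
\end{question}

Lai \cite{Lai} answered the second part by constructing families with a nonnegative common tiling function of diameter $O(N^{1/d})$. These families are far from round. In the plane each lattice has a nonzero vector of length $O(N^{-1/2})$, and for $d>2$ each lies in $\R^{d-1}\times N^{1/d}\Z$. Thus every one of the lattices has covering radius comparable to the diameter of the tile. To our knowledge, no bound $o(N)$ was known for a round family with pairwise trivial intersections.

\subsection{Main results}
We use the following genericity condition.

\begin{defn}
The lattices $\Lambda_1,\ldots,\Lambda_N$, $N\ge2$, are \emph{nonresonant} if, for every $i$,
\[
\Big\langle\xi,\sum_{j\ne i}\lambda_j\Big\rangle\notin\Z
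\]
whenever $\xi\in\Lambda_i^*\setminus\{0\}$ and the vectors $\lambda_j\in\Lambda_j$, $j\ne i$, are not all zero.
\end{defn}

The sum of a nonresonant family is direct, as one sees by pairing a relation $\sum\lambda_j=0$ with a dual vector. In particular its members intersect pairwise trivially. If $\Lambda_j=A_j\Z^d$, a resonance is one of countably many equations
\[
\sum_{j\ne i}\langle A_i^{-T}n,A_jm_j\rangle=l
\]
with integer data. The left side is a nonconstant real-analytic function both on $\SL^N$ and on $\mathrm{SO}(d)^N$. Hence almost every family in either group is nonresonant.

\begin{theorem}\label{generic}
Let $N\ge2$, and let $\Lambda_1,\ldots,\Lambda_N\subseteq\R^d$ have volume $1$ and covering radii at most $\rho$.
\begin{enumerate}[\rm(a)]
\item If the sum $\Lambda_1+\cdots+\Lambda_N$ is direct, then every nonzero compactly supported $f\in L^1(\R^d)$ that tiles with all $\Lambda_i$ satisfies $|\supp f+B_\rho|\ge N$.
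\item If the lattices are nonresonant, then for every bounded open set $\Omega$ with $|\Omega|>N-1$ there is a smooth common tiling function supported in $\Omega+B_\rho$.
\end{enumerate}
Consequently, for a nonresonant family, the infimum $D$ of $\diam\supp f$ over all common tiling functions satisfies
\begin{equation}\label{sharp}
\big|D-2(N/\omega_d)^{1/d}\big|\le2\rho.
\end{equation}
\end{theorem}

For almost every family of $N$ rotations of $\Z^d$, therefore, $|D-2r_N|\le\sqrt d$. In the plane, rotations through angles $\theta_j$ are nonresonant if the numbers $e^{i\theta_j}$ are algebraically independent, because a resonance is a polynomial relation among these numbers. By the Lindemann--Weierstrass theorem one may take $\theta_j=\sqrt2,\sqrt3,\sqrt5,\ldots$, the square roots of the primes. Directness would not suffice in (b), since the diagonal examples of \cite{KP} can be chosen with direct sum.

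The function in (b) may change sign. Our second result keeps the nonnegativity in \cite[Theorem 1.1]{Lai}, and adds roundness and the sharp constant.

\begin{theorem}\label{positive}
Let $d\ge2$ and $0<\varepsilon\le1$. For all sufficiently large $N$ there are nonresonant lattices $\Lambda_1,\ldots,\Lambda_N\subseteq\R^d$, of volume $1$ and covering radii at most $C_d\varepsilon^{-1/d}$, with a smooth nonnegative common tiling function $f$ such that
\[
\diam\supp f\le(1+\varepsilon)\cdot2(N/\omega_d)^{1/d}.
\]
\end{theorem}

By \eqref{sharp}, the constant $2\omega_d^{-1/d}$ cannot be lowered for these lattices, even by signed functions.

Lai \cite[Theorem 1.2]{Lai} also approximates prescribed plane lattices, after changes of basis which are so large that roundness is lost. The next theorem allows approximation of the given bases, in every dimension. It also shows that the almost-everywhere bound \eqref{sharp} fails for nonnegative functions.

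\begin{theorem}\label{close}
Let $d\ge2$.
\begin{enumerate}[\rm(a)]
\item For every compact $\mathcal K\subseteq\SL$ and every $\varepsilon>0$ there is a constant $C$ with the following property. Given $N\ge2$ and $A_1,\ldots,A_N\in\mathcal K$, there are $A_i'\in\SL$ with $\|A_i'-A_i\|<\varepsilon$ such that the lattices $A_i'\Z^d$ are nonresonant and have a nonnegative common tiling function of support diameter at most $CN^{1/d}$. If $\mathcal K$ is a single matrix, $C$ is independent of $\varepsilon$.
\item Every neighbourhood of $(I,\ldots,I)$ in $\SL^N$ contains a nonempty open set of tuples $(A_i)$ for which all nonnegative common tiling functions of the lattices $A_i\Z^d$ have support diameter at least $N$.
\end{enumerate}
\end{theorem}

Both halves of Theorem \ref{generic} come from counting unknowns and equations on cosets of $\Lambda_1+\cdots+\Lambda_N$. Working on these cosets goes back to \cite{K97}. The count is a F{\o}lner-type argument, in the spirit of \cite{Elek} and of Landau's density theorem \cite{Landau}. It produces exponential polynomials vanishing on all dual lattices but one, and we control their small values on the remaining lattice by a theorem of Evertse, Schlickewei and Schmidt \cite{ESS}. For Theorem \ref{positive} we pass to sublattices given by cyclic subgroups of $(\Z/p\Z)^d$, a dual form of a construction in \cite{KP}, and then perturb them. Theorem \ref{close}(b) is the example of \cite{KP} combined with compactness.

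We do not know whether the constant in the lower bound persists for round families that only have pairwise trivial intersections. Nor do we know whether, for $N$ random rotations of $\Z^d$, the function in Theorem \ref{generic}(b) can be taken nonnegative with probability tending to $1$.

\section{The Proof of Theorem \ref{generic}}

In this section $\Lambda_j=A_j\Z^d$ with $|\det A_j|=1$.

\subsection{Counting on fibres}
Fix a bounded measurable set $\Omega$ and a nonempty set $J\subseteq\{1,\ldots,N\}$. For $m=(m_j)_{j\in J}\in(\Z^d)^J$ and $x\in\R^d$ put
\[
\pi(m)=\sum_{j\in J}A_jm_j,\qquad S_x=\{m:x+\pi(m)\in\Omega\}.
\]
A \emph{$j$-fibre} is a subset of $(\Z^d)^J$ obtained by fixing all components except $m_j$. For a large integer $n$ let $H=(\{1,\ldots,n\}^d)^J$. Then
\begin{equation}\label{unknowns}
\int_{\R^d}\#(S_x\cap H)\,dx=|\Omega|\,n^{d|J|}.
\end{equation}
Exactly $n^{d(|J|-1)}$ of the $j$-fibres meet $H$. Let $\Phi$ be one of them, and let $c=1+\max_j\sup_{w\in\Omega}|A_j^{-1}w|$. We have
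\begin{align}
\big|\{x:\Phi\cap S_x\cap H\ne\emptyset\}\big|&\le(n+2c)^d,\label{fibre-upper}\\
\big|\{x:\Phi\cap S_x\subseteq H\}\big|&\ge(n-2c)^d.\label{fibre-lower}
\end{align}
Indeed, put $z=-A_j^{-1}(x+\sum_{l\ne j}A_lm_l)$, a measure-preserving change of variable. A point of $\Phi$ lies in $S_x$ exactly when $m_j\in z+A_j^{-1}\Omega$. The first condition thus forces $z\in[-c,n+c]^d$, and the second holds whenever $z\in[c,n-c]^d$.

\begin{lemma}\label{annihilator}
Let $\Omega$ be bounded and open with $|\Omega|>N-1$. Fix $i$ and let $J=\{j:j\ne i\}$. There are $x\in\R^d$ and real numbers $c_m$, not all zero and indexed by a finite subset of $S_x$, such that the trigonometric polynomial
\[
Q_i(t)=\sum_mc_m\,e\Big(-\sum_{j\ne i}\langle m_j,t_j\rangle\Big),\qquad t\in(\T^d)^J,
\]
vanishes whenever some $t_j$ is zero. The measure $\mu_i=\sum_mc_m\delta_{x+\pi(m)}$ is supported in $\Omega$ and satisfies
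\begin{equation}\label{mu}
|\widehat\mu_i(\xi)|=\big|Q_i\big((A_j^T\xi)_{j\ne i}\big)\big|,\qquad
\widehat\mu_i=0\ \text{ on }\Lambda_j^*\quad(j\ne i).
\end{equation}
\end{lemma}

\begin{proof}
Take unknowns $c_m$, $m\in S_x\cap H$, and require their sum over every fibre to be zero. By \eqref{fibre-upper}, the number of nontrivial equations has integral in $x$ at most
\[
(N-1)\,n^{d(N-2)}(n+2c)^d.
\]
For large $n$ this is less than \eqref{unknowns}. For some $x$ there are then more unknowns than equations, so a nonzero solution exists. Vanishing of the sums over all $j$-fibres says precisely that $Q_i=0$ when $t_j=0$. Finally, $A_j^T\xi\in\Z^d$ for $\xi\in\Lambda_j^*$.
\end{proof}

The lower bound rests on the fact that a single tiling function makes all these equations independent.

\begin{lemma}\label{independent}
Suppose that $\Lambda_1+\cdots+\Lambda_N$ is direct and that the covering radii are at most $\rho$. Let $u\in C_c^\infty(\R^d)$ be nonzero, with $\sum_{\lambda\in\Lambda_j}u(\cdot+\lambda)=0$ for all $j$. Take $\Omega=\supp u+B_\rho$ and $J=\{1,\ldots,N\}$. Then, for each $x$, the functions $\mathbf 1_{\Phi\cap S_x}$, where $\Phi$ runs over all fibres in all $N$ directions, are linearly independent.
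\end{lemma}

\begin{proof}
Suppose that $g_1+\cdots+g_N=0$ on $S_x$, where $g_j$ is a finite linear combination of indicator functions of $j$-fibres. Fix $i$ and write $\pi'(m)=\sum_{j\ne i}A_jm_j$. Given $y\in\R^d$, choose $a\in\Z^d$ with $|y+A_ia|\le\rho$, and put
\[
w(m)=u(x+\pi'(m)-y)\quad\text{if }m_i=a,\qquad w(m)=0\quad\text{otherwise}.
\]
If $w(m)\ne0$, then
\[
x+\pi(m)=(x+\pi'(m)-y)+(y+A_ia)\in\Omega.
\]
Hence $\sum_j\sum_mw(m)g_j(m)=0$, and each of these sums is finite. For $j\ne i$ the sum of $w$ over any $j$-fibre is zero, by the hypothesis on $u$. Only the term $j=i$ remains, so
\[
\sum_{(m_j)_{j\ne i}}g_i(m)\,u(x+\pi'(m)-y)=0.
\]
This identity does not involve $a$, and it holds for every $y$. Take the Fourier transform in $y$. Since $\widehat u$ is not identically zero, the exponential polynomial $\sum g_i(m)e(-\langle\pi'(m),\xi\rangle)$ vanishes on an open set. Its frequencies are distinct because the sum of the lattices is direct. Therefore $g_i=0$.
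\end{proof}

\subsection{Interpolation}
The \emph{$k$-jet} of $F$ at $\zeta$ is the Taylor polynomial of degree $k$ of $z\mapsto F(\zeta+z)$. A family of numbers, or of polynomials of bounded degree, indexed by points $\zeta$ is \emph{rapidly decreasing} if its coefficients are $O((1+|\zeta|)^{-M})$ for every $M$.

Let $\Lambda$ be a lattice of any volume, with covering radius at most $\rho$, and let $\delta>0$. Convolve the normalized indicator function of its Voronoi cell with a smooth probability density supported in $B_\delta$. The result $\chi_\Lambda$ is smooth and supported in $B_{\rho+\delta}$, and
\[
0\le\chi_\Lambda\le1/\vol\Lambda,\qquad\widehat\chi_\Lambda(0)=1,\qquad
\widehat\chi_\Lambda=0\ \text{ on }\Lambda^*\setminus\{0\}.
\]

\begin{lemma}\label{hermite}
Let $(P_\zeta)_{\zeta\in\Lambda^*}$ be a rapidly decreasing family of polynomials of degree at most $k$. There is a smooth $g$ supported in $B_{(k+1)(\rho+\delta)}$ such that $\widehat g$ has $k$-jet $P_\zeta$ at each $\zeta\in\Lambda^*$. If $k=0$, we may also require $\|g\|_\infty\le\sum_\zeta|P_\zeta|/\vol\Lambda$.
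\end{lemma}

\begin{proof}
Let $\widetilde P_\zeta$ be the $k$-jet at $0$ of $P_\zeta/\widehat\chi_\Lambda^{\,k+1}$, and define
\[
\widehat g(z)=\sum_{\zeta\in\Lambda^*}\widetilde P_\zeta(z-\zeta)\,\widehat\chi_\Lambda(z-\zeta)^{k+1}.
\]
The term indexed by $\zeta$ has jet $P_\zeta$ at $\zeta$ and zero jet at the other points of $\Lambda^*$. The function $g$ is a series of modulated derivatives of the convolution power $\chi_\Lambda^{*(k+1)}$, and the series converges in $C^\infty$. For $k=0$ it reads $g=\chi_\Lambda\sum_\zeta P_\zeta\,e(\langle\zeta,\cdot\rangle)$.
\end{proof}

\begin{lemma}\label{correction}
Let $\Lambda_1,\ldots,\Lambda_N$ have volume $1$ and covering radii at most $\rho$. Let $\mu_i$ be finitely supported measures with $\widehat\mu_i=0$ on $\Lambda_j^*$ for $j\ne i$, and let $b_i$ be rapidly decreasing on $\Lambda_i^*\setminus\{0\}$. For every $\delta>0$ there is a smooth $g$ supported in $\bigcup_i\supp\mu_i+B_{\rho+\delta}$ such that
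\[
\widehat g(0)=0,\qquad\widehat g=b_i\widehat\mu_i\ \text{ on }\Lambda_i^*\setminus\{0\},\qquad
\|g\|_\infty\le\sum_i\|\mu_i\|\,\|b_i\|_{\ell^1}.
\]
\end{lemma}

\begin{proof}
Set $b_i(0)=0$. Lemma \ref{hermite} with $k=0$ gives $g_i$ with $\widehat g_i=b_i$ on $\Lambda_i^*$. Take $g=\sum_i\mu_i*g_i$.
\end{proof}

The next lemma is a standard estimate of Ingham type; compare \cite{Kahane}. A set is \emph{$\ell$-separated} if its distinct points are at distance at least $\ell$.

\begin{lemma}\label{ingham}
If $E\subseteq\R^d\setminus\{0\}$ is $\ell$-separated, there is a smooth $h$ supported in $B_{C_d/\ell}$ with $\widehat h(0)=1$ and $\widehat h=0$ on $E$.
\end{lemma}

\begin{proof}
By scaling we may assume $\ell=1$. The set $E_1=\{0\}\cup(E\setminus B_1)$ is $1$-separated. Fix a smooth $\psi$ supported in $B_1$ with $\int\psi=1$. If $C$ is large enough in terms of $d$, the off-diagonal entries in each column of the matrix $(\widehat\psi(C(\xi'-\xi)))_{\xi',\xi\in E_1}$ have absolute sum at most $1/2$. This matrix is then invertible on $\ell^1(E_1)$. So there is $a\in\ell^1(E_1)$ for which $\sum_\xi a_\xi\widehat\psi(C(z-\xi))$ equals $1$ at $z=0$ and vanishes on the rest of $E_1$. Define
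\[
\widehat h(z)=\Big(\sum_{\xi\in E_1}a_\xi\widehat\psi(C(z-\xi))\Big)\,\widehat\psi(z)\prod_{\xi\in E\cap B_1}\Big(1-\frac{\langle z,\xi\rangle}{|\xi|^2}\Big).
\]
Then $h$ is the convolution of a continuous function supported in $B_C$ with a smooth function supported in $B_1$.
\end{proof}

\subsection{Small values on a dual lattice}
We use the following result \cite[Theorem 1.1]{ESS}. Let $G\subseteq(\C^*)^n$ be a subgroup of finite rank $r$, and let $a_1,\ldots,a_n\in\C^*$. Then the equation $a_1x_1+\cdots+a_nx_n=1$ has at most $\exp((6n)^{3n}(r+1))$ solutions in $G$ for which no nonempty subsum of the left side vanishes. It is essential for us that the bound is independent of the coefficients.

\begin{lemma}\label{sparse}
Suppose that the lattices are nonresonant, and let $\mu_i$ be as in Lemma \ref{annihilator}. There is an integer $M$ such that, for every $\ell>0$ and some $\eta=\eta(\ell)>0$, the set
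\[
E_i=\{\xi\in\Lambda_i^*:|\widehat\mu_i(\xi)|<\eta\}
\]
is a union of $M$ sets, each of them $\ell$-separated.
\end{lemma}

\begin{proof}
Write $\tau(\xi)=(A_j^T\xi)_{j\ne i}$ and $F=\{m:c_m\ne0\}$. For $t\in(\T^d)^{N-1}$,
\[
Q_i(t+\tau(\xi))=\sum_{m\in F}c_m(t)\,e(-\langle\pi(m),\xi\rangle),\qquad|c_m(t)|=|c_m|\ne0.
\]
Suppose that this vanishes at $\xi\in\Lambda_i^*$. Choose a minimal nonempty $F'\subseteq F$ whose subsum vanishes, and choose $m^0\in F'$. Necessarily $|F'|\ge2$. Dividing by minus the term with index $m^0$ gives an equation of the above form, without vanishing subsums, for the vector
\[
\big(e(-\langle\pi(m-m^0),\xi\rangle)\big)_{m\in F'\setminus\{m^0\}}.
\]
This vector is the image of $\xi$ under a homomorphism defined on $\Lambda_i^*$, so it lies in a group of rank at most $d$. The homomorphism is injective by nonresonance. Summing over the choices of $F'$ and $m^0$, we obtain a bound $M$, independent of $t$, for the number of $\xi\in\Lambda_i^*$ with $Q_i(t+\tau(\xi))=0$.

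There are finitely many sets $S\subseteq\Lambda_i^*\cap B_\ell$ with $M+1$ elements. For each of them, $\max_{\xi\in S}|Q_i(t+\tau(\xi))|$ is a positive continuous function of $t$. By compactness these functions have a common lower bound $\eta>0$. Taking $t=\tau(\xi_0)$ and using \eqref{mu}, we see that $\xi_0+B_\ell$ contains at most $M$ points of $E_i$ for every $\xi_0\in E_i$. A greedy colouring of $E_i$ with $M$ colours gives the decomposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}]
\textbf{Part (a).} Let $\psi$ be smooth, nonzero and supported in $B_\delta$, with $\int\psi=0$. The function $u=f*\psi$ is nonzero, because $\widehat f$ and $\widehat\psi$ are nonzero entire functions. Its periodization over each $\Lambda_j$ vanishes. Let $\Omega=\supp u+B_\rho$.

By Lemma \ref{independent}, for every $x$ the number of fibres $\Phi$ that meet $H$ and satisfy $\Phi\cap S_x\subseteq H$ is at most $\#(S_x\cap H)$. Integrating in $x$ and using \eqref{unknowns} and \eqref{fibre-lower}, we get
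\[
N\,n^{d(N-1)}(n-2c)^d\le|\Omega|\,n^{dN}.
\]
Letting $n\to\infty$ gives $N\le|\Omega|\le|\supp f+B_{\rho+\delta}|$. Since $\supp f$ is compact, we may now let $\delta\to0$.

\textbf{Part (b).} Take $\mu_1,\ldots,\mu_N$ from Lemma \ref{annihilator}. Choose $\delta>0$ with $\supp\mu_i+B_\delta\subseteq\Omega$ for all $i$, and choose $M$ valid in Lemma \ref{sparse} for all $i$. Then take $\ell>NMC_d/\delta$, with $C_d$ as in Lemma \ref{ingham}, and a corresponding $\eta$.

The set $\bigcup_iE_i\setminus\{0\}$ is a union of $NM$ sets that are $\ell$-separated. Apply Lemma \ref{ingham} to each of them, convolve the resulting functions, and translate. This gives a smooth $\phi$ supported in $\Omega$ with $\widehat\phi(0)=1$ and $\widehat\phi=0$ on every $E_i\setminus\{0\}$.

On $\Lambda_i^*\setminus\{0\}$ define $b_i=\widehat\phi/\widehat\mu_i$ outside $E_i$, and $b_i=0$ on $E_i$. Then $|b_i|\le|\widehat\phi|/\eta$, so $b_i$ is rapidly decreasing, and $b_i\widehat\mu_i=\widehat\phi$ there. Let $g$ be given by Lemma \ref{correction}. By \eqref{criterion}, $\phi-g$ tiles with all $\Lambda_i$. It has integral $1$ and is supported in $\Omega+B_\rho$. Its real part is the required function.

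Finally, (a) and the isodiametric inequality give $D+2\rho\ge2r_N$. Part (b), applied to the open ball of radius $r_N$, gives $D\le2r_N+2\rho$.
\end{proof}

\section{The Proof of Theorem \ref{positive}}

We first show that a nonnegative tiling function with enough vanishing survives a generic small perturbation of the lattices. We then construct a suitable family to perturb.

\subsection{Random perturbations}
Let $\Lambda_i=A_i\Z^d$ with $A_i\in\SL$, for $1\le i\le N$. Repetitions are allowed. Put
\[
Z=\bigcup_i\Lambda_i^*\setminus\{0\},\qquad I(\zeta)=\{i:\zeta\in\Lambda_i^*\}.
\]
Let $X_1,\ldots,X_N$ be independent and uniformly distributed in the Hilbert--Schmidt unit ball of the real $d\times d$ matrices of trace zero. Define
\[
\Lambda_i(s)=e^{sX_i}\Lambda_i,\qquad\zeta_i(s)=e^{-sX_i^T}\zeta\quad(\zeta\in\Lambda_i^*).
\]
Thus $\Lambda_i(s)$ has volume $1$, and its dual consists of the points $\zeta_i(s)$. We call $s$ \emph{dyadic} if $s\in\{\frac12,\frac14,\ldots\}$.

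Apply Lemma \ref{annihilator} to the open ball of radius $r_N$. Let $\mu_{i,s}$ be obtained from $\mu_i$ by replacing each $A_j$ with $e^{sX_j}A_j$, keeping $x$ and the $c_m$ fixed. Then \eqref{mu} holds for the perturbed lattices, with the same $Q_i$. For small $s$ the measure $\mu_{i,s}$ is supported in $B_{r_N}$, and $\|\mu_{i,s}\|$ is bounded.

\begin{lemma}\label{random}
Almost surely there are constants $C,\kappa>0$ such that the following hold.
\begin{enumerate}[\rm(i)]
\item The lattices $\Lambda_i(s)$ are nonresonant for all small dyadic $s$.
\item For all small dyadic $s$, all $i$ and all $\zeta\in\Lambda_i^*\setminus\{0\}$,
\[
|\widehat\mu_{i,s}(\zeta_i(s))|\ge C^{-1}s^\kappa(1+|\zeta|)^{-\kappa}.
\]
\item If $\zeta\in Z$ and $|I(\zeta)|\le\binom{\nu+d}{d}$, then for any numbers $b_i$, $i\in I(\zeta)$, there is a polynomial $P$ of degree at most $\nu$ with $P(-X_i^T\zeta)=b_i$ whose coefficients are bounded by $C(1+|\zeta|)^\kappa\max_i|b_i|$.
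\end{enumerate}
\end{lemma}

\begin{proof}
For small $s$ the law of $e^{sX_i}A_i$ is absolutely continuous with respect to Haar measure. This proves (i).

We record two facts for the other parts. First, if $Q$ is a nonzero polynomial or trigonometric polynomial, then on any given compact set $|Q|^{-\sigma}$ is integrable for all small $\sigma>0$. This follows from the Weierstrass preparation theorem.

Second, for a unit vector $v$ let
\[
\Psi_{s,v}(X)=(e^{sX^T}v-v)/s,\qquad\Psi_{0,v}(X)=X^Tv.
\]
For all small $s\ge0$, the random vector $\Psi_{s,v}(X_j)$ is bounded and has bounded density, with bounds depending only on $d$. To see this, note that $\Psi_{0,v}$ is a linear surjection onto $\R^d$, since $d\ge2$. Moreover $\Psi_{s,v}\to\Psi_{0,v}$ in $C^1$ on the unit ball, uniformly in $v$. Hence $\Psi_{s,v}$ is uniformly bi-Lipschitz on each $d$-dimensional section of the ball orthogonal to $\ker\Psi_{0,v}$, and Fubini's theorem applies.

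For (ii), condition on $X_i$, and put $\xi=\zeta_i(s)$ and $v=\xi/|\xi|$. Note that $|\xi|$ is bounded below. The vectors
\[
(e^{sX_j}A_j)^T\xi=A_j^T\big(\xi+s|\xi|\,\Psi_{s,v}(X_j)\big),\qquad j\ne i,
\]
are independent. Each lies in a ball of radius $O(s|\xi|)$ and has density $O((s|\xi|)^{-d})$. Modulo $\Z^d$, its density is therefore $O((1+s|\xi|)^d(s|\xi|)^{-d})=O(s^{-d})$. By \eqref{mu} and the first fact,
\[
\mathbb E\,|\widehat\mu_{i,s}(\zeta_i(s))|^{-\sigma}=O(s^{-d(N-1)}),
\]
uniformly in $\zeta$. Consequently the sum
\[
\sum_{s\text{ small dyadic}}\ \sum_i\ \sum_{\zeta\in\Lambda_i^*\setminus\{0\}}s^{dN}|\zeta|^{-d-1}|\widehat\mu_{i,s}(\zeta_i(s))|^{-\sigma}
\]
has finite expectation. Its terms are almost surely bounded, which is (ii).

For (iii), list the monomials in order of increasing degree and take the first $|I(\zeta)|$ of them. They have degree at most $\nu$. The determinant of their values at $|I(\zeta)|$ points is a nonzero polynomial in those points, and only finitely many such polynomials occur. Let $\Delta_\zeta$ be its value at the points $-X_i^T\zeta/|\zeta|$, $i\in I(\zeta)$. By the two facts, $\mathbb E|\Delta_\zeta|^{-\sigma}$ is bounded uniformly in $\zeta$. Hence $\sum_{\zeta\in Z}|\zeta|^{-d-1}|\Delta_\zeta|^{-\sigma}<\infty$ almost surely. Cramer's rule, followed by rescaling the variable by $|\zeta|$, gives (iii).
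\end{proof}

\subsection{Preserving nonnegativity}

\begin{lemma}\label{perturb}
Suppose that the $\Lambda_i$ have covering radii at most $\rho$, and let $R>r_N+\rho$. Let $\nu:Z\to\{0,\ldots,k\}$ satisfy $|I(\zeta)|\le\binom{\nu(\zeta)+d}{d}$ for all $\zeta\in Z$. Assume the following.
\begin{enumerate}
\item[\rm(I)] For every rapidly decreasing family of polynomials $(P_\zeta)_{\zeta\in Z}$ with $\deg P_\zeta\le\nu(\zeta)$, there is a smooth $h$ supported in $B_R$ such that $\widehat h$ has $\nu(\zeta)$-jet $P_\zeta$ at each $\zeta\in Z$.
\item[\rm(P)] There is a nonnegative $f_0\in C_c^\infty(\R^d)$, strictly positive on $B_R$, such that $\widehat f_0$ has zero $\nu(\zeta)$-jet at each $\zeta\in Z$.
\end{enumerate}
Then almost surely, for all sufficiently small dyadic $s$, the lattices $\Lambda_i(s)$ are nonresonant and have a smooth nonnegative common tiling function with the same support as $f_0$.
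\end{lemma}

\begin{proof}
Fix $X_1,\ldots,X_N$ for which Lemma \ref{random} holds. We first solve the problem to high order in $s$, and then remove the error.

\textbf{Step 1}: Approximate solutions. Consider finite sums $f_s=f_0+\sum_{l\ge1}s^lg_l$, where the $g_l$ are smooth, independent of $s$ and supported in $B_R$. The transforms $\widehat f_0$ and $\widehat g_l$ are Schwartz functions. For $|s|\le1$, the quantity $|\zeta_i(s)|$ is comparable to $|\zeta|$, and each derivative of $\zeta_i(s)$ is $O(|\zeta|)$. Hence, for all $a$ and $M$,
\begin{equation}\label{derivatives}
\sup_{|s|\le1}\Big|\frac{d^a}{ds^a}\widehat f_s(\zeta_i(s))\Big|\le C_{a,M}(1+|\zeta|)^{-M}.
\end{equation}
We claim that for every $r\ge1$ there is such a sum with
\begin{equation}\label{order}
\widehat f_s(\zeta_i(s))=O(s^{\nu(\zeta)+r})\quad\text{as }s\to0,\ \text{ for each }\zeta\in Z,\ i\in I(\zeta).
\end{equation}
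For $r=1$ we take $f_s=f_0$, by (P).

Suppose that \eqref{order} holds for $r$, and let $b_{i,\zeta}$ be the Taylor coefficient of $s^{\nu(\zeta)+r}$ in its left side. These numbers are rapidly decreasing by \eqref{derivatives}. Lemma \ref{random}(iii) gives a rapidly decreasing family of polynomials with
\[
\deg P_\zeta\le\nu(\zeta),\qquad P_\zeta(-X_i^T\zeta)=-b_{i,\zeta}\quad(i\in I(\zeta)).
\]
Let $P_\zeta^{(a)}$ denote the homogeneous part of degree $a$, taken to be zero for $a<0$. For $0\le l\le k$, use (I) to choose $h_l$ such that $\widehat h_l$ has $\nu(\zeta)$-jet $P_\zeta^{(\nu(\zeta)-l)}$ at every $\zeta\in Z$. Since $\zeta_i(s)=\zeta-sX_i^T\zeta+O(s^2)$, we have
\[
s^{r+l}\,\widehat h_l(\zeta_i(s))=s^{\nu(\zeta)+r}P_\zeta^{(\nu(\zeta)-l)}(-X_i^T\zeta)+O(s^{\nu(\zeta)+r+1}).
\]
This includes the case $l>\nu(\zeta)$. Summing over $l$, we see that $f_s+\sum_ls^{r+l}h_l$ satisfies \eqref{order} with $r+1$ in place of $r$. The claim follows.

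\textbf{Step 2}: Exact solutions. Take $f_s$ satisfying \eqref{order} with $r>\kappa$. Taylor's theorem and \eqref{derivatives} give
\[
|\widehat f_s(\zeta_i(s))|\le C_Ms^r(1+|\zeta|)^{-M}\quad\text{for every }M,
\]
now uniformly in $\zeta$. For small dyadic $s$, Lemma \ref{random}(ii) shows that $b_i=\widehat f_s/\widehat\mu_{i,s}$ is rapidly decreasing on $\Lambda_i(s)^*\setminus\{0\}$, with $\ell^1$ norm $O(s^{r-\kappa})$.

The lattices $\Lambda_i(s)$ have covering radii at most $e^s\rho$, and $R>r_N+\rho$. For small $s$, Lemma \ref{correction} therefore gives a smooth $g$ supported in $B_R$ such that $\|g\|_\infty=O(s^{r-\kappa})$ and $f_s-g$ tiles with every $\Lambda_i(s)$. Put $f=\re(f_s-g)$. The difference $f-f_0$ is supported in $B_R$ and tends to zero uniformly as $s\to0$. Since $f_0$ has a positive minimum on $B_R$, the function $f$ is nonnegative and has the same support as $f_0$ once $s$ is small.
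\end{proof}

\begin{proof}[Proof of Theorem \ref{positive}]
Choose an integer $q\ge2$ so large that $R_0=r_q+2\sqrt d$ satisfies
\begin{equation}\label{q}
R_0+4\le(1+\varepsilon/3)\,r_q.
\end{equation}
The proof has four steps. The objects in Step 1 are independent of $N$.

\textbf{Step 1}: Auxiliary lattices. Apply Lemma \ref{random} to $q$ copies of $\Z^d$, and fix a small dyadic $s$. We obtain lattices $L_1,\ldots,L_q$ of volume $1$ with covering radii at most $\sqrt d$. Each $L_j$ has a basis $v_{j1},\ldots,v_{jd}$ of vectors of length at most $2$, and the nonzero vectors of $\Gamma_j=L_j^*$ have length at least $1/2$. We also obtain finitely supported measures $\mu_j$ on $B_{r_q}$ such that $\widehat\mu_j=0$ on $\Gamma_l$ for $l\ne j$, and
\[
|\widehat\mu_j(\gamma)|\ge c(1+|\gamma|)^{-\kappa}\qquad(\gamma\in\Gamma_j\setminus\{0\}).
\]
Since $\widehat\mu_j$ is Lipschitz, it follows that
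\begin{equation}\label{separation}
\dist(\gamma,\Gamma_l)\ge c'(1+|\gamma|)^{-\kappa}\qquad(\gamma\in\Gamma_j\setminus\{0\},\ l\ne j).
\end{equation}
In particular $Y=\bigcup_j(\Gamma_j\setminus\{0\})$ is a disjoint union. By Lemma \ref{correction}, for every rapidly decreasing $(a_\gamma)_{\gamma\in Y}$ there is a smooth $g$ with
\begin{equation}\label{interpolation}
\supp g\subseteq B_{R_0},\qquad\widehat g=a\ \text{ on }Y,\qquad
\|g\|_\infty\le C\sum_{\gamma\in Y}|a_\gamma|(1+|\gamma|)^\kappa.
\end{equation}

Fix a smooth $\phi\ge0$ that is positive on $B_{R_0+2}$ and supported in $B_{R_0+3}$. Apply \eqref{interpolation} with $a_\gamma=\widehat\phi(\gamma)$ for $|\gamma|\ge T$, and $a_\gamma=0$ otherwise. Then $\|g\|_\infty\to0$ as $T\to\infty$. Fix $T$ so large that $\phi_1=\re(\phi-g)$ is positive on $B_{R_0+2}$. The function $\phi_1$ is nonnegative and supported in $B_{R_0+3}$. Since $Y=-Y$,
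\begin{equation}\label{tail}
\widehat\phi_1(\gamma)=0\qquad(\gamma\in Y,\ |\gamma|\ge T).
\end{equation}

\textbf{Step 2}: The lattices to be perturbed. Let $p$ be the least prime for which $(1-\varepsilon/4)qp^{d-1}\ge N$, and put $\lambda=p^{(d-1)/d}$. By the prime number theorem,
\begin{equation}\label{prime}
(1-\varepsilon/4)\,q\lambda^d/N\longrightarrow1\qquad(N\to\infty).
\end{equation}
For each $j$, consider the lattices $\Gamma$ with $p\Gamma_j\subseteq\Gamma\subseteq\Gamma_j$ and $[\Gamma:p\Gamma_j]=p$. They correspond to the lines through the origin in $(\Z/p\Z)^d$. Their number is $(p^d-1)/(p-1)$, which lies between $\lambda^d$ and $2\lambda^d$. Each has volume $\lambda^d$, and every point of $\Gamma_j\setminus p\Gamma_j$ belongs to exactly one of them.

Define $\eta>0$ by $2\omega_d\eta^d=\varepsilon/4$, and discard each $\Gamma$ that has a nonzero vector in $B_{\eta\lambda}$. For large $p$ we have $\eta\lambda<p/2$, so such a vector is not in $p\Gamma_j$. Thus, for each $j$ and large $p$, the number of discarded lattices is at most
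\[
\#(\Gamma_j\cap B_{\eta\lambda})\le2\omega_d\eta^d\lambda^d=\varepsilon\lambda^d/4.
\]
At least $N$ lattices remain in total. Select $N$ of them, say $\Gamma^{(1)},\ldots,\Gamma^{(N)}$, and define $\Lambda_i$ by $\Lambda_i^*=\lambda^{-1}\Gamma^{(i)}$.

Each $\Lambda_i$ has volume $1$, and $\Lambda_i^*$ has no nonzero vector in $B_\eta$. By the transference theorem \cite{Ban}, the covering radius of a lattice times the length of a shortest nonzero dual vector is at most $d/2$. Hence $\Lambda_i$ has covering radius at most $\rho=d/(2\eta)$.

With $Z$ as in Lemma \ref{perturb}, we have $\lambda Z\subseteq Y\setminus B_{\eta\lambda}$. Put $Y'=\bigcup_jp\Gamma_j\setminus\{0\}$ and $k=\lceil2d\lambda\rceil$. Set $\nu(\zeta)=k$ if $\lambda\zeta\in Y'$, and $\nu(\zeta)=0$ otherwise. In the second case $|I(\zeta)|=1$. In the first,
\[
|I(\zeta)|\le2\lambda^d\le(k/d)^d\le\binom{k+d}{d}.
\]
Since $\lambda/p=p^{-1/d}$, for large $N$ we also have
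\begin{equation}\label{small}
\eta\lambda\ge T,\qquad\rho<\lambda,\qquad2\sqrt d\,q(k+1)/p\le1.
\end{equation}

\textbf{Step 3}: Interpolation of jets. We show that any rapidly decreasing data, consisting of $k$-jets on $Y'$ and values on $Y\setminus Y'$, are attained by the Fourier transform of a smooth function supported in $B_{R_0+1}$. Constants in this step may depend on $p$. Let
\[
W_j(z)=\Big(\sum_{l=1}^d\sin^2\frac{\pi\langle v_{jl},z\rangle}{p}\Big)^{k+1}.
\]
This is the Fourier transform of a finite measure supported in $B_{2(k+1)/p}$, and its derivatives are bounded. It has zero $k$-jet on $p\Gamma_j$, and $W_j(z)\ge c\dist(z,p\Gamma_j)^{2k+2}$. By \eqref{separation}, $1/W_j$ grows at most polynomially on $Y\setminus p\Gamma_j$.

On $p\Gamma_j\setminus\{0\}$, divide the prescribed jets by the jets of $\prod_{l\ne j}W_l$. The quotients are rapidly decreasing. Lemma \ref{hermite}, applied to $p^{-1}L_j$ with $\delta=\sqrt d/p$, realizes them as the jets of $\widehat g_j$ for a smooth $g_j$ supported in $B_{2\sqrt d(k+1)/p}$. Therefore
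\[
G=\sum_j\widehat g_j\prod_{l\ne j}W_l
\]
has the prescribed jets on $Y'$. By \eqref{small}, it is the transform of a smooth function supported in $B_1$.

Let $a_\gamma$ be the prescribed values on $Y\setminus Y'$. By \eqref{interpolation}, choose $g$ such that $\widehat g=(a-G)/\prod_jW_j$ on $Y\setminus Y'$ and $\widehat g=0$ on $Y'$. Then $G+\widehat g\prod_jW_j$ attains all the data, and its inverse transform is supported in $B_{R_0+1}$.

Data on $\lambda Z$ can be extended by zero to $Y$. The dilation $h\mapsto\lambda^{-d}h(\cdot/\lambda)$ now shows that condition (I) of Lemma \ref{perturb} holds with $R=\lambda(R_0+1)$.

\textbf{Step 4}: The nonnegative function. Let $\chi_j=\chi_{p^{-1}L_j}$, again with $\delta=\sqrt d/p$, and put
\[
\phi_2=\phi_1*\chi_1^{*(k+1)}*\cdots*\chi_q^{*(k+1)},\qquad f_0=\lambda^{-d}\phi_2(\cdot/\lambda).
\]
By \eqref{small}, $\phi_2$ is the convolution of $\phi_1$ with a probability density supported in $B_1$. It is therefore nonnegative, positive on $B_{R_0+1}$, and supported in $B_{R_0+4}$. Its transform has zero $k$-jet on $Y'$, and vanishes on $\lambda Z$ by \eqref{tail} and \eqref{small}. So $f_0$ satisfies (P). Also $r_N\le\lambda r_q$ and $\rho<\lambda$, whence $R>r_N+\rho$.

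Lemma \ref{perturb} gives nonresonant lattices $\Lambda_i(s)$ of volume $1$, with covering radii at most $2\rho=C_d\varepsilon^{-1/d}$, and a smooth nonnegative common tiling function $f$ supported in $B_{\lambda(R_0+4)}$. By \eqref{q} and \eqref{prime},
\[
\limsup_{N\to\infty}\frac{\diam\supp f}{2r_N}\le(1+\varepsilon/3)(1-\varepsilon/4)^{-1/d}\le(1+\varepsilon/3)^2<1+\varepsilon.\qedhere
\]
\end{proof}

\section{The Proof of Theorem \ref{close}}

\begin{proof}[Proof of Theorem \ref{close}]
\textbf{Part (a).} First take $N$ copies of a single lattice $\Lambda$ of volume $1$ and covering radius $\rho$. Put
\[
k=\lceil dN^{1/d}\rceil,\qquad\nu\equiv k,\qquad R=2(k+1)\rho+r_N.
\]
Then $N\le\binom{k+d}{d}$, and condition (I) follows from Lemma \ref{hermite} with $\delta=\rho$. Condition (P) holds for $f_0=\chi_\Lambda^{*(k+1)}*\phi$, where $\phi\ge0$ is smooth, positive on $B_{2R}$ and supported in $B_{3R}$. By Lemma \ref{perturb}, almost surely and for all small dyadic $s$, the lattices $e^{sX_i}\Lambda$ are nonresonant and have a nonnegative common tiling function of support diameter at most $8R\le C(d,\rho)N^{1/d}$. This settles the case where $\mathcal K$ is a single matrix.

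In general, choose a finite $\varepsilon/2$-net $M_1,\ldots,M_t$ in $\mathcal K$. Apply the preceding argument to $N$ copies of each $M_l\Z^d$, using independent random matrices and the same small dyadic $s$. Almost surely the entire family of $tN$ lattices is nonresonant, by Lemma \ref{random}(i). The convolution of the $t$ tiling functions is nonnegative and tiles with all $tN$ lattices. Its support diameter is at most $C(\mathcal K)\,tN^{1/d}$.

For each $i$, choose $M_l$ within $\varepsilon/2$ of $A_i$, and let $A_i'$ be the $i$-th perturbed copy of $M_l$. For small $s$ we have $\|A_i'-A_i\|<\varepsilon$. A subfamily of a nonresonant family is nonresonant, so (a) follows.

\textbf{Part (b).} Choose $a_1,\ldots,a_N>1$ close to $1$ with pairwise irrational ratios, and let $A_i=\operatorname{diag}(a_i,a_i^{-1},1,\ldots,1)$. We claim that some neighbourhood of $(A_i)$ has the stated property.

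If not, there are tuples converging to $(A_i)$ that have nonnegative common tiling functions $f_n$ with $\int f_n=1$ and $\diam\supp f_n<N$. After translation, all the supports lie in $[-N/2,N/2]^d$. A subsequence of the $f_n$ converges weakly to a probability measure $\mu$ on this cube, and the Fourier transforms converge locally uniformly. By \eqref{criterion}, the entire function $F(z)=\widehat\mu(z,0,\ldots,0)$ vanishes at the distinct points $l/a_i$, where $l\in\Z\setminus\{0\}$ and $1\le i\le N$. Moreover $F(0)=1$ and $|F(z)|\le e^{\pi N|\operatorname{Im}z|}$. Jensen's formula on the circle $|z|=r$ gives
\[
\Big(2\sum_ia_i+o(1)\Big)r\le\frac1{2\pi}\int_0^{2\pi}\pi Nr|\sin\theta|\,d\theta=2Nr\qquad(r\to\infty).
\]
This contradicts $\sum_ia_i>N$.
\end{proof}

\end{document}
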